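\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\con}{\boldsymbol{\alpha}}
\newcommand{\feas}{\mathcal{C}(B)}
\newcommand{\OPT}{\textnormal{\textsc{Max-}}\varphi(B)}

\title{One Swap Suffices:\\ A Short Proof that Budgeted Combinatorial Contracts\\ Are Inapproximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit budgeted contract design for teams with combinatorial actions. Feldman, Gal-Tzur, Ponitka and Schlesinger proved that, for submodular rewards, polynomially many value and demand queries give no finite approximation to profit, reward or welfare, even if just one agent has a second action. We give a short, self-contained proof of their theorem at full strength. After a small change to their instances, a single deviation of a single agent excludes every unwanted equilibrium, with no accounting of what the other agents are paid. Submodularity follows from one identity. Demand queries need not be simulated, because lowering the value of a set that was not demanded leaves the answer unchanged.
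\end{abstract}

\section{Introduction}

A principal who cannot monitor a team must motivate its members through payments tied to their joint result \cite{Hol82}. Think of a producer who promises her crew shares of a film's revenue, but has only a fixed fraction of that revenue to give away. She must decide who gets a share, knowing that what each member chooses to do depends on what the others do.

The multi-agent combinatorial-actions model \cite{DEFK25} describes such problems. Each of $n$ agents picks a set of costly actions, and a set function $f$ gives the resulting probability of success. The principal chooses the agents' shares and an equilibrium of the induced game. For submodular $f$, her profit can be approximated within a constant factor if there is no budget \cite{DEFK25}, or if each agent can only work or shirk \cite{FGPS25,AHT25}. The main theorem of Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26} says that a budget and one extra action together destroy every such guarantee. This paper simplifies its proof.

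\subsection{Our Results}

The theorem concerns the BEST objectives of \cite{FGPS25,FGPS26}, a family introduced to treat profit, reward and welfare together.

\begin{introtheorem}[Inapproximability, after \cite{FGPS26}; Theorem~\ref{thm:main}]
Let $\varphi$ be a BEST objective, $B\in(0,1)$ a budget, and $K:\mathbb{N}\to[1,\infty)$ arbitrary. A randomized algorithm that makes $q$ value and demand queries finds a $K(n)$-approximation with probability at most $(q+1)\,n/2^{n-1}$ on some $n$-agent submodular instance. In this instance one agent has two actions and every other agent has one.
\end{introtheorem}

For polynomial $q$ the probability is exponentially small, which is the full statement of \cite[Theorem~3.1]{FGPS26}. Our proof uses no earlier result as a black box.

\subsection{Our Techniques}

The design of the instances is due to \cite{FGPS26}. A special agent has a good action $g$, which carries nearly all the reward, and a bad action $b$. The reward is a unit-demand function of these two actions plus a capped count of the actions taken. It is lowered at the single set $H\cup\{b\}$, where $H$ is a hidden half of the other agents, so that $g$ can be incentivized only when the working team is $H$. We keep this design, and replace the three laborious steps in its analysis.

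\paragraph{A Swap Instead of Budget Accounting.}
In \cite{FGPS26} the capped count omits $g$. Every team larger than $H$ then also makes $b$ less attractive, and must be shown to be unaffordable. This takes lower bounds on the shares of all working agents, and a comparison of terms of orders $\eps$, $\eps^2$ and $\eps^3$ \cite[Lemma~3.7]{FGPS26}. We count \emph{all} actions. Swapping $g$ for $b$ now leaves the count unchanged, so it has the same effect on the reward for every team other than $H$. The size of the team and the shares of its members drop out of the argument.

\paragraph{No Simulation of Demand Queries.}
The original proof sorts the prices and shows, by cases, that one of twelve candidate sets is demanded \cite[Lemma~3.5]{FGPS26}. We never determine a demand set. The hidden set has its value \emph{lowered}, so it can affect a demand query only if it would otherwise have been the answer. Thus a demand query, like a value query, tests one guess for $H$. This elementary observation applies to the original instances too.

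\paragraph{Submodularity from a Formula.}
We lower the count by a full unit rather than half a unit. The reward is then built from additive functions by sums and truncations, which replaces the case analysis in the proof of \cite[Lemma~3.4]{FGPS26}.

\subsection{Related Work}

\paragraph{Combinatorial Contracts.}
The algorithmic study of team contracts began with \cite{BFN06}. Submodular rewards were treated in \cite{DEFK23} for binary actions and in \cite{DEFK25} for combinatorial actions. Recent hardness results for the unbudgeted problem cover XOS and matroid rank rewards \cite{EqualPay}, OXS and ultra rewards with binary actions \cite{FSS26}, and teams of two agents \cite{EFMS26}.

\paragraph{Contracts under Budget Constraints.}
Budgets and general objectives were studied for binary actions in \cite{FGPS25,AHT25}, and for combinatorial actions in \cite{FGPS26}. The latter paper contains the only earlier proof of Theorem~\ref{thm:main} that we know of. It also gives algorithms for gross substitutes and additive rewards, which we do not revisit.

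\paragraph{Oracle Lower Bounds.}
Our lowered count is the rank function of a uniform matroid with one basis removed. Hiding a set among the bases or non-bases of such a paving matroid is a classical idea \cite{Lov81,JK82}; see \cite{DKS23} for a recent use. Counting the hidden instances that one reference run can detect is also standard, and appears for contracts in \cite{FGPS26,EFMS26}. The approach that we avoid, simulating demand queries by value queries, is also taken in \cite{DFGR24}.

\section{Model and Preliminaries}

We write $S+a$ for $S\cup\{a\}$, and $h(a\mid S)=h(S+a)-h(S)$ for the marginal value of $a\notin S$. A set function $h$ is \emph{monotone} if its marginals are nonnegative, and \emph{submodular} if they weakly decrease as $S$ grows.

\subsection{The Multi-Agent Combinatorial-Actions Setting}

Agent $i\in[n]$ owns a set $T_i$ of actions. These sets are disjoint, with union $T$. Action $a$ costs $c_a\ge0$. In a \emph{profile} $S\subseteq T$, agent $i$ performs $S_i=S\cap T_i$. The expected reward is $f(S)$, where $f:2^T\to[0,1]$ is monotone and $f(\emptyset)=0$.

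\paragraph{Utilities and Equilibria.}
Under a \emph{contract} $\con\in[0,1]^n$, agent $i$ has utility $\alpha_i f(S)-\sum_{a\in S_i}c_a$. The profile $S$ is an \emph{equilibrium} if no agent $i$ strictly gains by replacing $S_i$ with another subset of $T_i$. For a budget $B$, let $\feas$ consist of the pairs $(\con,S)$ in which $\sum_i\alpha_i\le B$ and $S$ is an equilibrium of $\con$.

\paragraph{Access Oracles.}
An algorithm knows the action sets, the costs and the budget, and learns about $f$ through queries. A \emph{value query} at $S$ returns $f(S)$. A \emph{demand query} at prices $p\in\mathbb{R}^T$ returns a set $S$ maximizing the surplus $f(S)-\sum_{a\in S}p_a$. The model lets the oracle choose among maximizers. Our oracle returns the first one in an arbitrary fixed order of $2^T$.

\subsection{Objectives and Maximization Problems}

By definition \cite[Definition~2.4]{FGPS26}, a BEST objective $\varphi$ lies between profit and reward:
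\begin{equation}\label{eq:sandwich}
\Big(1-\sum_i\alpha_i\Big)f(S)\;\le\;\varphi(\con,S)\;\le\;f(S).
\end{equation}
We need none of the other conditions in that definition. Let $\OPT$ be the optimal value of $\varphi$ over $\feas$. A \emph{$K$-approximation} is a pair $(\con,S)\in\feas$ with $K\cdot\varphi(\con,S)\ge\OPT$.

\section{Inapproximability for Submodular Instances}

\begin{theorem}[Inapproximability]\label{thm:main}
Let $\varphi$ be a BEST objective, $B\in(0,1)$, $K:\mathbb{N}\to[1,\infty)$ and $n\ge2$. Consider monotone submodular instances in which $n-1$ agents have one action each and one agent has two. For every randomized algorithm that makes at most $q$ value and demand queries on these instances, there is one on which it outputs a $K(n)$-approximation with probability at most
\[
\frac{q+1}{\binom{n-1}{\lfloor n/2\rfloor}}\;\le\;\frac{(q+1)\,n}{2^{n-1}}.
\]
\end{theorem}

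Taking $K(n)=2^n$ bounds the expected value of the output by $\big(2^{-n}+(q+1)n2^{1-n}\big)\cdot\OPT$, which recovers \cite[Corollary~3.2]{FGPS26}.

\begin{corollary}[Expected Approximation Ratio]
An algorithm that makes polynomially many value and demand queries and outputs a pair in $\feas$ has expected value at most $2^{-\Omega(n)}\cdot\OPT$ on some family of submodular instances.
\end{corollary}

We prove the theorem with the following variant of the instances of \cite{FGPS26}.

\begin{definition}[Hard Instances]\label{def:instances}
Choose $M$ large enough, and then $\beta\in(0,B)$ close enough to $B$, that
\begin{align}
(1-B)\,M&>K(n)\,(n+1),\label{eq:M}\\
\beta\,(M+1)&>BM.\label{eq:beta}
\end{align}
Put $k=\lfloor n/2\rfloor$, $\gamma=(B-\beta)/k$ and $\eps=1/(M+n)$. There is one instance for each $H\subseteq[n-1]$ of size $k$.
\begin{itemize}
\item Each agent $i\in[n-1]$, called a \emph{helper}, has one action, also named $i$. Agent $n$ has actions $g$ and $b$.
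\item The costs are $c_g=\eps\beta(M+1)$, $c_b=\eps\beta$, and $c_i=\eps\gamma$ for each helper $i$.
\item The reward is $f_H=\eps\,(u+r_H)$, where
\begin{align*}
u(S)&=\min\big(M\cdot\one[g\in S]+\one[b\in S],\;M\big),\\
r_H(S)&=\min(|S|,\;k+1)-\one[S=H+b].
\end{align*}
\end{itemize}
The \emph{reference reward} is $f_0(S)=\eps\,\big(u(S)+\min(|S|,k+1)\big)$.
\end{definition}

The factor $\eps$ only scales the rewards into $[0,1]$. Note that $f_H$ is $f_0$ lowered at the single set $H+b$, and that nothing else in the instance depends on $H$. We first check that the rewards are admissible.

\begin{lemma}\label{lem:submodular}
The functions $f_0$ and $f_H$ are monotone and submodular.
\end{lemma}

\begin{proof}
Monotone submodular functions are closed under sums. They are also closed under truncation at a constant $t$, since the marginal of $\min(h,t)$ is $\min\big(h(a\mid S),\max(t-h(S),0)\big)$, which is nonnegative and weakly decreasing in $S$. This covers $u$ and $f_0$. It also covers $r_H$, because with $Z=H+b$ we have
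\[
r_H(S)=\min\big(|S\setminus Z|+\min(|S\cap Z|,k),\;k+1\big).
\]
Indeed, the first argument equals $|S|-\one[Z\subseteq S]$, and it is still at least $k+1$ when $S\supsetneq Z$.
\end{proof}

Next we show that each query tests only one set. The \emph{target} of a value query is the queried set. The \emph{target} of a demand query is its answer under $f_0$.

\begin{lemma}\label{lem:query}
A query whose target is not $H+b$ has the same answer under $f_H$ as under $f_0$.
\end{lemma}

\begin{proof}
For a value query this is immediate. For a demand query, passing from $f_0$ to $f_H$ preserves the surplus of the target and raises the surplus of no set. So the target remains the first maximizer.
\end{proof}

The last lemma shows that $g$ can be incentivized alongside $H$ and no other team.

\begin{lemma}\label{lem:equilibria}
In the instance with reward $f_H$:
\begin{enumerate}
\item[(i)] there is a contract $\con$ with $(\con,H+g)\in\feas$;
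\item[(ii)] if $(\con,S)\in\feas$ and $g\in S$, then $S=H+g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give $\beta$ to agent $n$, $\gamma$ to each helper in $H$, and nothing to the rest. The total is $B$. An unpaid helper cannot gain by working. A helper in $H$ contributes $\eps$ to $f_H(H+g)$, so working earns him exactly its cost. Given $H$, the choices $\{g\}$, $\{b\}$ and $\{g,b\}$ add $\eps(M+1)$, $\eps$ and $\eps(M+1)$ to the reward. The first two earn agent $n$ exactly their cost, and the third earns less than its cost. So $\{g\}$ is a best response.

(ii) Suppose that $g\in S$ and $S\ne H+g$. We show that agent $n$, whose share is at most $B$, strictly gains by switching to $\{b\}$. This switch lowers $u$ by $M-1$.
\begin{itemize}
\item If $S_n=\{g,b\}$, then by submodularity $r_H$ falls by at most $r_H(\{g\})=1$. He loses at most $\eps BM$ in payment and saves $c_g=\eps\beta(M+1)$, which is larger by \eqref{eq:beta}.
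\item If $S_n=\{g\}$, then the old and new profiles have equal size and neither is $H+b$, so $r_H$ is unchanged. He loses at most $\eps B(M-1)$ and saves $c_g-c_b=\eps\beta M$, which is larger by \eqref{eq:beta} and $\beta<B$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:submodular}, the instances with rewards $f_H$ and $f_0$ are of the required kind. Under $f_H$, Lemma~\ref{lem:equilibria}(i), \eqref{eq:sandwich} and \eqref{eq:M} give
\[
\OPT\;\ge\;(1-B)\,\eps M\;>\;K(n)\cdot\eps(n+1).
\]
If $g\notin S$, then $\varphi(\con,S)\le f_H(S)\le\eps(k+2)\le\eps(n+1)$. So the profile of a $K(n)$-approximation contains $g$, and by Lemma~\ref{lem:equilibria}(ii) it is $H+g$.

Fix the algorithm's random bits and run it on $f_0$. List the targets of its queries and the profile that it outputs, at most $q+1$ sets in all. Suppose that neither $H+b$ nor $H+g$ is listed. By Lemma~\ref{lem:query} and induction on the queries, the run on $f_H$ is identical. Its output profile is therefore not $H+g$, and it fails. Each listed set equals $H+b$ or $H+g$ for at most one $H$, so these random bits succeed for at most $q+1$ choices of $H$.

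Averaging over the random bits, the success probabilities on the $\binom{n-1}{k}$ instances sum to at most $q+1$. One of them is thus at most $(q+1)/\binom{n-1}{k}$. Finally, $\binom{n-1}{k}\ge2^{n-1}/n$, since it is the largest of $n$ binomial coefficients that sum to $2^{n-1}$.
\end{proof}

\begin{remark}[Finding the Contract Alone]
The same bound holds if the algorithm outputs only a contract and is credited with its best equilibrium. Indeed, let $(\con,H+g)\in\feas$. Since no agent prefers to do nothing, $\alpha_n\ge\beta$ and $\alpha_i\ge\gamma>0$ for all $i\in H$. These shares exhaust the budget, so $H$ is exactly the set of paid helpers. The profile $H+g$ can therefore be read off the contract with no further queries.
\end{remark}

\end{document}
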